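\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{{\bf Self-sustaining Currents in Noisy Mesoscopic Rings with Strong Disorder and Repulsion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetic flux in a stack of one-dimensional rings subject to Nyquist noise is studied without assuming that the rings are clean or the electrons free. Each ring contains spinless electrons with disorder and nearest-neighbour repulsion of arbitrary strength. It is proved that its free energy obeys $F(0)+F(\phi_0/2)>2F(\phi_0/4)$ at every temperature, where $\phi_0=h/e$. The inequality can fail for attraction. It implies that a stack in which even and odd electron numbers are equally likely carries a self-sustaining current above a finite inductive coupling. The spontaneous flux tends to $\phi_0/4$ at strong coupling. For all but an exponentially small fraction of samples, its lifetime grows exponentially with the number of rings.
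\end{abstract}

PACS number(s): 73.23.Ra, 05.40.-a, 71.10.Fd

\section{Introduction}

A phase-coherent ring responds to a magnetic flux with an equilibrium current \cite{bil}. When many rings are stacked, the flux of their currents may suffice to maintain those currents with no external field \cite{wohl}. Dajka, {\L}uczka, Szopa and Zipper \cite{dlsz} described such a stack by a Langevin equation and concluded that self-sustaining currents withstand Nyquist noise and quenched disorder. Their main case is the natural one, in which a ring is as likely to hold an even as an odd number of electrons. They used the current of free electrons in a clean ring and represented disorder by a small random change of its amplitude. Later extensions to capacitance and quantum noise kept the clean-ring current \cite{later}. Impurities had been included in \cite{lis} by a fit to numerical data, for free electrons and rings of equal parity.

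Impurities and interactions change the shape of the current-flux relation as well as its amplitude. For mixed parity the shape is decisive, because the odd harmonics cancel and the outcome depends on the sign of what remains. The strongest general results we know of are those of Leggett \cite{leg} and of Waintal {\it et al.} \cite{wai}. For any disorder and interaction, they place the minimum of the free energy at zero flux for an odd ring and at half a flux quantum for an even ring. These two tendencies cancel in an equal mixture, so the bounds do not decide this case.

A paramagnetic average current is known from numerical work \cite{bm} and from perturbation theory for diffusive rings \cite{diff}. Explicit currents are also available for clean Luttinger liquids and for free electrons with smooth scattering data \cite{expl}. Nearest-neighbour repulsion, however, was found to reduce the current of disordered one-dimensional rings \cite{bpm}, and its perturbative contribution to their average current is diamagnetic \cite{rrb}. One may therefore suspect that strong repulsion removes the self-sustaining state at every coupling.

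Our goal is to show that this never happens. We prove an inequality for the free energy of a single ring which holds for every size, filling, temperature, impurity configuration and strength of the nearest-neighbour repulsion. To our knowledge it is new. The proof superposes two copies of the ring and reverses the resulting loops. This device comes from the double-dimer model \cite{ken} and from Sheffield's cluster swapping \cite{she}. The way the interaction ties loops together is borrowed from loop representations of spin chains \cite{loop}.

Section 2 defines the model. In Sec.~3 we state the inequality and apply it to the noiseless stack, to Nyquist noise and to individual disordered samples. Section 4 summarizes the results and their limits. The inequality is proved in the Appendix.

\section{Two fluid model with impurities and repulsion}

A ring has $M\ge3$ sites and a fixed number $N_e$ of spinless electrons, $1\le N_e\le M-1$. In the flux $\phi=x\phi_0$ its Hamiltonian is
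\begin{equation}\label{H}
H=\sum_{j=1}^M\Big[-K_j\big(e^{i\theta_j}c^\dagger_{j+1}c_j+{\rm h.c.}\big)
+\varepsilon_j\big(n_j-\tfrac12\big)
+U_j\big(n_j-\tfrac12\big)\big(n_{j+1}-\tfrac12\big)\Big].
\end{equation}
Here site $M+1$ is site $1$, $\theta_M=2\pi x$, and the other $\theta_j$ vanish. The site energies $\varepsilon_j$ are arbitrary. We require only
\begin{equation}\label{cond}
0<K_j\le K,\qquad U_j\ge0 .
\end{equation}

The Jordan--Wigner transformation replaces the $c_j$ by hard-core boson operators $b_j$ and multiplies the hopping on the last bond by $(-1)^{N_e-1}$. Let $h(\theta)$ be the boson Hamiltonian of the form (\ref{H}) with $\theta_M=\theta$. With $\beta=1/k_BT$ and the trace taken over states of $N_e$ particles, put
\begin{equation}
Z(\theta)={\rm Tr}\,e^{-\beta h(\theta)},\qquad f(\theta)=-k_BT\ln Z(\theta).
\end{equation}
As a function of the rescaled flux, the free energy of the electrons is
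\begin{equation}\label{F}
F(x)=\begin{cases} f(2\pi x), & N_e\ \text{odd},\\ f(2\pi x+\pi), & N_e\ \text{even}.\end{cases}
\end{equation}
The function $f$ is even and $2\pi$-periodic. Since $\|\partial h/\partial\theta\|\le K$, it obeys $|f'|\le K$. The expansion in winding numbers, $Z=\sum_wZ_we^{iw\theta}$, has positive coefficients, which gives the bound of \cite{wai},
\begin{equation}\label{old}
f(\theta)>f(0)\qquad(0<\theta<2\pi).
\end{equation}

The stack consists of $N$ rings drawn independently from one ensemble satisfying (\ref{cond}). A ring is even with probability $p$. We assume that the distribution of $f$ is the same for both parities. This is the statistical form of the relation $I_{odd}(\phi)=I_{even}(\phi+\phi_0/2)$ used in \cite{dlsz}. Denoting ensemble averages by a bar, we have
\begin{equation}\label{Fbar}
\bar F(x)=p\,\bar f(2\pi x+\pi)+(1-p)\,\bar f(2\pi x).
\end{equation}

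The assumption holds exactly, for example, in the half-filled band with odd $M$ and $N_e=(M\pm1)/2$, if the disorder is independent of $N_e$ and its distribution is invariant under $\varepsilon\to-\varepsilon$. Indeed, the exchange $b_j\leftrightarrow b_j^\dagger$ maps $(N_e,\varepsilon,\theta)$ to $(M-N_e,-\varepsilon,-\theta)$, which reverses the parity and preserves $f$.

We take the flux dynamics from \cite{dlsz}. All rings feel one flux, the stack has inductance $L$, and the normal electrons form a resistor $R$ with Nyquist noise. The coherent current of ring $\alpha$ is $-F_\alpha'(x)/\phi_0$. With time measured in units of $L/R$,
\begin{equation}\label{lang}
\dot x=-V'(x)+\sqrt{2D}\,\Gamma(t),\qquad
V(x)=\frac{x^2}{2}-\lambda x+\frac gN\sum_{\alpha=1}^NF_\alpha(x).
\end{equation}
Here $\Gamma$ is Gaussian white noise of unit intensity, $\lambda\phi_0$ is the external flux, and
\begin{equation}\label{gD}
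g=\frac{NL}{\phi_0^2},\qquad D=\frac{g\,k_BT}{N}.
\end{equation}
The coupling $g$ plays the role of the constant $i_0$ of \cite{dlsz}. For a long cylinder with a given density of rings it does not depend on the height.

\section{Analysis}

The analysis rests on the following property of a single ring.

\medskip\noindent
{\it For every ring satisfying (\ref{cond}) and every $T>0$,
\begin{equation}\label{main}
f(a+s)+f(a-s)>2f(a)\qquad\text{if } |a|\le\pi/2 \text{ and } s\notin\pi\mathbb Z .
\end{equation}
In particular, for either parity,
\begin{equation}\label{Delta}
\Delta:=F(0)+F(\tfrac12)-2F(\tfrac14)=f(0)+f(\pi)-2f(\pi/2)>0 .
\end{equation}
The inequality (\ref{Delta}) remains strict at $T=0$. For $T>0$ one also has
\begin{equation}\label{quant}
\Delta\ge k_BT\left(\frac{J^2}{72K^2}\right)^2,\qquad J:=f'(\pi/2)>0 .
\end{equation}}

\noindent
The quantity $2\pi J/\phi_0$ is the magnitude of the ring's current at a quarter of the flux quantum. The bound (\ref{quant}) is numerically weak, but it involves the size, the disorder and the interaction only through this current.

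These statements do not follow from the bounds of \cite{leg,wai}. For small $c>0$ the function $f=-\cos\theta-c\cos2\theta$ satisfies $f(0)\le f\le f(\pi)$ and has positive $Z_w$. Yet it gives $\Delta<0$, and at $p=1/2$ zero flux would be the absolute minimum of the mean potential for every coupling.

The condition $U_j\ge0$ cannot be dropped. Take two electrons on a clean ring with $M\ge5$, $K_j=K$, $U_j=U<0$ and $|U|\gg K$. In second-order perturbation theory the bound pair hops with amplitude $K^2/|U|$ and collects the phase $2\theta$ around the ring. At $T=0$ this gives
\begin{equation}
\Delta=-\frac{4K^2}{|U|}\Big(1-\cos\frac\pi M\Big)+O(K^3/U^2)<0 .
\end{equation}

\subsection{Noiseless case}

In this subsection we omit the noise and, as in \cite{dlsz}, use the averaged current. The potential is then $V=x^2/2-\lambda x+g\bar F(x)$, and $\lambda=0$ unless stated otherwise. We call the stack {\em ordered} if $x=0$ is not an absolute minimum of $V$. The absolute minima then come in pairs $\pm x_m$ and carry the self-sustaining currents $\pm x_m\phi_0/L$.

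Put $\delta=f(\pi)-f(0)$. By (\ref{old}) and (\ref{Delta}), $0<\Delta<\delta$. From (\ref{F}),
\begin{equation}\label{gain}
F(0)-F(\tfrac14)=\tfrac12(\Delta\pm\delta),
\end{equation}
with the upper sign for an even ring. Averaging gives
\begin{equation}\label{gamma}
V(0)-V(\tfrac14)=g\gamma-\frac1{32},\qquad
\gamma:=\frac{\bar\Delta+(2p-1)\bar\delta}{2}.
\end{equation}

\subsubsection{$T$ and $g$-dependence}

Let $p=1/2$. By (\ref{gamma}) the stack is ordered whenever
\begin{equation}\label{gc}
g>\frac1{16\,\bar\Delta(T)} .
\end{equation}
By (\ref{Delta}), {\em this threshold is finite for any disorder, any repulsion and any temperature.}

For each ring, $\Delta(T)$ is continuous and positive on $0\le T<\infty$ and is at most $\pi K$. Hence $\bar\Delta(T)$ is continuous and has a positive minimum on every interval $[0,T_1]$. A single finite coupling therefore orders the stack at all temperatures up to any prescribed $T_1$.

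The size of the spontaneous flux follows from (\ref{main}). With $s=2\pi x-\pi/2$, Eq.~(\ref{Fbar}) reads
\begin{equation}
\bar F(x)=\tfrac12\big[\bar f(\pi/2+s)+\bar f(\pi/2-s)\big].
\end{equation}
For $T>0$ the absolute minima of $\bar F$ are thus exactly the odd multiples of $1/4$. It follows that $V(x)>V(1/4)$ for $x>1/4$ and that $V'(1/4)=1/4$. Hence $0<x_m<1/4$. Moreover, $V(x_m)\le V(1/4)$ implies $\bar F(x_m)-\bar F(1/4)\le1/(32g)$. Therefore
\begin{equation}
\lim_{g\to\infty}x_m=\frac14 ,
\end{equation}
independently of the microscopic parameters.

\subsubsection{The $p$-dependence}

The known bound (\ref{old}) gives $\bar F(0)-\bar F(1/2)=(2p-1)\bar\delta>0$ for $p>1/2$. It ensures order for $g>1/[8(2p-1)\bar\delta]$, a condition which cannot be met as $p\to1/2$. Equation (\ref{gamma}) ensures order for $g>1/(32\gamma)$ in the whole range
\begin{equation}\label{p0}
p>p_0:=\frac12-\frac{\bar\Delta}{2\bar\delta},\qquad 0<p_0<\frac12 .
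\end{equation}
The equal mixture lies strictly inside this range, so the ordered state tolerates an excess of diamagnetic rings. Some restriction on $p$ is necessary, since by (\ref{old}) the stack is never ordered at $p=0$.

\subsubsection{The $\lambda$-dependence}

Shifting both $x$ and $\lambda$ by $1/2$ interchanges $p$ and $1-p$ in $V$, up to an additive constant. Suppose that $p_0<p<1-p_0$ and that $g$ is large enough. Then the potential has distinct absolute minima, placed symmetrically about $\lambda$, whenever $\lambda$ is a multiple of $1/2$. The equilibrium flux jumps as $\lambda$ crosses each of these values. The sequence of first-order transitions found in \cite{dlsz} for clean rings is thus present for all rings (\ref{H}) obeying (\ref{cond}).

\subsection{Model with Nyquist noise}

We now return to Eq.~(\ref{lang}) for a given sample, with $\lambda=0$ and $T>0$. The potential is even, and its second part has period one. It therefore has an absolute minimum at some $x_m\in[0,1/2]$. Define
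\begin{equation}\label{B}
B=\frac{V(0)-V(x_m)}{D}\ge\frac{V(0)-V(1/4)}{D}.
\end{equation}
The stationary density is proportional to $e^{-V/D}$, so its value at zero is $e^{-B}$ times its maximum.

We measure the lifetime of the current by the mean time $\tau_e$ that the flux needs to go from $x_m$ to zero. It is given by \cite{gar}
\begin{equation}\label{mfpt}
\tau_e=\frac1D\int_0^{x_m}dy\;e^{V(y)/D}\int_y^\infty dz\;e^{-V(z)/D}.
\end{equation}
On $[0,1]$ we have $|V'|\le\Lambda:=1+2\pi gK$, and so $x_m\ge DB/\Lambda$. Suppose that $B\ge1$ and put $\ell=D/\Lambda\le x_m$. In (\ref{mfpt}) keep only $0\le y\le\ell$ and $x_m\le z\le x_m+\ell$. There $V(y)\ge V(0)-\Lambda y$ and $V(z)\le V(x_m)+\Lambda(z-x_m)$. Integration yields
\begin{equation}\label{tau}
\tau_e\ge\frac{\ell^2(1-e^{-1})^2}{D}\,e^{B}\ge\frac{D}{3\Lambda^2}\,e^{B}.
\end{equation}
No assumption on the shape of the barrier has been made.

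\subsection{Model with quenched disorder}

In a real stack the impurities and the parities are frozen, and the potential differs from its average. For any sample, (\ref{gain}) gives
\begin{equation}
V(0)-V(\tfrac14)=g\gamma_N-\frac1{32},\qquad
\gamma_N=\frac1{2N}\Big(\sum_{\alpha}\Delta_\alpha+\sum_{\rm even}\delta_\alpha-\sum_{\rm odd}\delta_\alpha\Big).
\end{equation}
Thus $\gamma_N$ is the average of $N$ independent variables of mean $\gamma$. Because $|f'|\le K$, each of them lies in $[-\pi K/2,\pi K/2]$. Hoeffding's inequality \cite{hoe} states that the average of $N$ independent variables confined to an interval of length $b$ falls below its mean by more than $u$ with probability at most $\exp(-2Nu^2/b^2)$.

Put $\eta=\gamma-1/(32g)$ and take $u=\eta/2$. Outside the exceptional event, $V(0)-V(1/4)\ge g\eta/2$, and by (\ref{gD}) and (\ref{B}) we get $B\ge N\eta/(2k_BT)$. Together with (\ref{tau}) this proves our main result for the stack.

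\medskip\noindent
{\it Let $T>0$, $p>p_0$ and $g>1/(32\gamma)$. For $p=1/2$ the last condition is (\ref{gc}). Let $N\ge2k_BT/\eta$. Then, with probability at least $1-\exp[-N\eta^2/(2\pi^2K^2)]$, the sample is ordered and
\begin{equation}\label{final}
x_m\ge\frac{g\eta}{2\Lambda},\qquad
\tau_e\ge\frac{g\,k_BT}{3N\Lambda^2}\,\exp\Big(\frac{N\eta}{2k_BT}\Big).
\end{equation}}

\noindent
At fixed coupling the spontaneous flux stays away from zero as $N$ grows, while its lifetime increases at least exponentially.

\section{Summary}

The survival of self-sustaining currents in a stack of mixed parity had been inferred from the current of clean rings. We have proved it for impurities and nearest-neighbour repulsion of any strength, at any temperature, and in the presence of Nyquist noise. The reason is the inequality (\ref{Delta}), which has the same sign in every ring and so cannot be cancelled by averaging. It also shows that for $p=1/2$ the mean persistent current of a ring, integrated from zero to $\phi_0/4$, is always paramagnetic: the integral equals $\bar\Delta/2$.

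The results concern single-channel rings of spinless electrons, with the common flux and classical noise of \cite{dlsz}. Interactions of longer range are not covered. The threshold (\ref{gc}) is sufficient for order, and we have determined neither the order of the transition nor the sign of the mean susceptibility exactly at zero flux. For strongly localized electrons $\bar\Delta$ is very small, and the required coupling may be beyond the reach of experiment.

\section{Appendix}

\subsection{Two copies of the ring}

We first show that
\begin{equation}\label{exp}
Z(s+a)Z(s-a)=\sum_{m\in\mathbb Z}\;\sum_{k\ge0}c_{mk}\,e^{ims}\cos^ka,\qquad c_{mk}\ge0,
\end{equation}
where the $c_{mk}$ do not depend on $s$ or $a$ and vanish unless $m-k$ is even.

The left side is the partition function of ${\cal H}=h(s+a)\otimes1+1\otimes h(s-a)$. Let $n_j$ and $n_j'$ be the occupations in the two copies. Put
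\begin{equation}
S_j=n_j+n_j',\qquad \sigma_j=n_j-n_j' .
\end{equation}
We call $S=(S_1,\dots,S_M)$ the {\em pattern} and $\sigma_j$ the {\em spin}. The spin is $\pm1$ where $S_j=1$ and zero elsewhere. Let $A_j$ be the projector onto $\sigma_j\sigma_{j+1}=-1$. Then
\begin{equation}
n_jn_{j+1}+n_j'n_{j+1}'=\tfrac12\big(S_jS_{j+1}+\sigma_j^2\sigma_{j+1}^2\big)-A_j .
\end{equation}
Since $\sigma_j^2=S_j(2-S_j)$, we obtain
\begin{equation}\label{split}
{\cal H}=W(S)-\sum_jU_jA_j-(\text{hopping terms}),
\end{equation}
where $W$ is a real function of the pattern alone.

Expand ${\rm Tr}\,e^{-\beta{\cal H}}$ in the last two terms of (\ref{split}), using the occupation basis. This Dyson series converges absolutely. Each term is a history, periodic in imaginary time $\tau\in[0,\beta]$, with finitely many events at distinct times. An event is a hop in one of the copies or a factor $A_j$, which we call a {\em mark}. The weight of a history is
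\begin{equation}\label{weight}
e^{-\int_0^\beta W(S(\tau))d\tau}\prod_{\rm hops}K_j\prod_{\rm marks}U_j\;\times\;e^{i(w+w')s}\,e^{i(w-w')a},
\end{equation}
where $w$ and $w'$ are the net numbers of hops from site $M$ to site $1$ in the two copies.

Group together the histories that have the same $S(\tau)$ and the same marks, and call such a group a {\em diagram}. The first factor of (\ref{weight}) depends only on the diagram, and it is nonnegative by (\ref{cond}). The integer $m=w+w'$ also depends only on the diagram. It remains to sum $e^{i(w-w')a}$ over the spins.

A hop from $j$ to $j+1$ changes $(S_j,S_{j+1})$ in one of four ways:
\begin{center}
\begin{tabular}{ll}
$(1,0)\to(0,1)$ & a spin moves from $j$ to $j+1$,\\
$(2,1)\to(1,2)$ & a spin moves from $j+1$ to $j$,\\
$(2,0)\to(1,1)$ & two opposite spins are created, in either order,\\
$(1,1)\to(0,2)$ & two opposite spins are annihilated.
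\end{tabular}
\end{center}
Hops in the other direction are mirror images. In every case the spins determine which copy hops.

On the space-time torus, draw a vertical line wherever $S_j(\tau)=1$ and a horizontal segment at each hop. By the table, each segment joins exactly two line ends. The diagram therefore defines a family of disjoint simple loops. Direct a line upward if its spin is $+1$ and downward if it is $-1$. The four rules say precisely that each loop is then consistently oriented. A horizontal segment points along the hop if the first copy hops, and against it otherwise. Hence the total winding of the loops is $w-w'$ in space and $\sum_j\sigma_j$ in time.

The histories of a diagram thus correspond one-to-one to the orientations of its loops which satisfy two conditions:
\begin{itemize}
\item[(i)] the two lines at each mark are antiparallel;
\item[(ii)] the total winding in time is zero, because each copy has $N_e$ particles.
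\end{itemize}
Call a maximal set of loops connected by marks a {\em cluster}. If (i) cannot be satisfied, the diagram contributes nothing. Otherwise each cluster has exactly two orientations obeying (i), one the reverse of the other.

In each cluster choose marks that connect its loops into a tree. At each chosen mark, cut the two lines and rejoin them by two horizontal segments, one just below and one just above the mark. The lines are antiparallel, so this preserves the orientation and both winding numbers. They lie on neighbouring sites, so no crossing is created. Each such step merges two different loops. In the end every cluster has become one simple closed curve with the same winding numbers, and these curves are disjoint.

We now use two standard facts about the torus \cite{fm}. The winding numbers $(u,v)$ of a simple closed curve are either both zero or coprime. Disjoint simple closed curves with nonzero winding have the same pair $(u,v)$ up to an overall sign. Let $u$ refer to space and $v$ to time. Suppose that the diagram has $q$ clusters, of which $k$ have nonzero winding.
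\begin{itemize}
\item If $k=0$, or if $v=0$, condition (ii) holds automatically. Each of the $k$ clusters contributes $\pm1$ to $w-w'$. The sum over orientations is $2^q\cos^ka$, and $m\equiv w-w'\equiv k$ modulo 2.
\item If $k>0$ and $v\ne0$, condition (ii) requires equally many clusters of each sign. Then $w=w'$ and $m$ is even. The sum over orientations is a nonnegative integer independent of $a$, and it contributes to $c_{m0}$.
\end{itemize}
This proves (\ref{exp}). The series converges absolutely, since its coefficients add up to $Z(0)^2$.

The coefficient $c_{20}$ is strictly positive. To see this, start with particles on sites $1,\dots,N_e$. Move the last one to site $M$, shift the others one step forward, and then hop from $M$ to $1$. This is a closed sequence with $w=1$. Let both copies perform each hop before either goes on to the next. The pattern then changes only by steps $(2,0)\to(1,1)\to(0,2)$, each of which makes one contractible loop. These diagrams have $m=2$, $k=0$ and positive total weight.

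For $|a|\le\pi/2$ we have $\cos a\ge0$. Since $Z$ is real and even, (\ref{exp}) gives
\begin{equation}
Z(a)^2-Z(a+s)Z(a-s)=\sum_{m,k}c_{mk}(1-\cos ms)\cos^ka\ge c_{20}(1-\cos2s).
\end{equation}
This proves (\ref{main}), and $a=s=\pi/2$ gives (\ref{Delta}). It also shows that $f$ is convex on $[-\pi/2,\pi/2]$, so $J>0$ by (\ref{old}).

We shall need a slight extension. Call an operator {\em admissible} if it is a nonnegative function of the pattern plus a nonnegative combination of the $A_j$. Inserting admissible operators into the trace at fixed times only multiplies diagrams by nonnegative numbers or adds marks. An expansion of the form (\ref{exp}) therefore still holds. Let
\begin{equation}
{\cal H}_+=h(\tfrac\pi2)\otimes1+1\otimes h(-\tfrac\pi2),\qquad
{\cal H}_-=h(\pi)\otimes1+1\otimes h(0).
\end{equation}
These correspond to $a=\pi/2$, with $s=0$ and $s=\pi/2$ respectively. Only terms with $k=0$ and even $m$ survive. Any trace with admissible insertions, computed with ${\cal H}_\pm$, thus equals
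\begin{equation}\label{eo}
{\cal E}\pm{\cal O},\qquad {\cal E},{\cal O}\ge0 ,
\end{equation}
where ${\cal E}$ and ${\cal O}$ collect the diagrams with even and odd $m/2$.

\subsection{Zero temperature}

Let $E(\theta)$ be the ground state energy of $h(\theta)$. Choose an occupation configuration $X$ on which some ground state of $h(\pi)$ does not vanish. By the Perron--Frobenius theorem, the ground state of $h(0)$ does not vanish there either. The projector $\Pi=|X,X\rangle\langle X,X|$ is the indicator of the pattern $2X$, so both $\Pi$ and $1-\Pi$ are admissible.

Fix $\tau>0$, put ${\cal T}_\pm=e^{-\tau{\cal H}_\pm}$, and define
\begin{equation}
y^\pm(z)=\sum_{l\ge0}z^l\,{\rm Tr}\big[\Pi\,{\cal T}_\pm^{\,l}\big],\qquad
r^\pm(z)=\sum_{l\ge1}z^l\,{\rm Tr}\big[\Pi\,{\cal T}_\pm\big((1-\Pi){\cal T}_\pm\big)^{l-1}\big].
\end{equation}
Splitting at the first return to $|X,X\rangle$ gives $y^\pm=1/(1-r^\pm)$ as power series. By (\ref{eo}) the coefficients of $r^\pm$ are ${\cal E}_l\pm{\cal O}_l$. Moreover ${\cal O}_1>0$. Indeed, both copies can go from $X$ to the sites $1,\dots,N_e$, perform the sequence described above, and retrace their steps to $X$.

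The coefficients of $y^+$ are at most $z_0^{-l}$, where $z_0=e^{2\tau E(\pi/2)}$. For $0<z<z_0$ the series $y^+$ converges, and because $r^+$ has nonnegative coefficients this forces $r^+(z)<1$. Consequently $|r^-(z)|<1$ and $r^-(z)\le1-2{\cal O}_1z$, so that
\begin{equation}
y^-(z)\le\frac1{2{\cal O}_1z}\qquad(0<z<z_0).
\end{equation}
By the choice of $X$, the coefficients of $y^-$ are at least a positive constant times $e^{-l\tau[E(0)+E(\pi)]}$. Such a series can stay bounded as $z\to z_0$ only if $E(0)+E(\pi)>2E(\pi/2)$. This is (\ref{Delta}) at $T=0$.

\subsection{The explicit bound}

Introduce the projectors $P=n_M(1-n_1)$ and $Q=(1-n_M)n_1$. For $0\le\tau\le\beta$ let
\begin{equation}
C_\theta(\tau)=Z(\theta)^{-1}\,{\rm Tr}\big[e^{-(\beta-\tau)h(\theta)}\,Q\,e^{-\tau h(\theta)}\,P\big],
\end{equation}
and let $\langle\cdot\rangle_\theta$ denote the thermal average. Fix $0<\tau<\beta$. At $\theta=0$ both exponentials have positive matrix elements, so $\nu:=C_0(\tau)/\langle Q\rangle_0$ lies in $[0,1]$.

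Put $G=P-\nu$. The operator $1-G\otimes G$ equals $\nu A_M$ plus a function of $(S_M,S_1)$. That function is $\nu(2-\nu)$ at $(2,0)$, it is $1+\nu-\nu^2$ at $(2,1)$ and $(1,0)$, and it is $1-\nu^2$ otherwise. Hence $1-G\otimes G$ is admissible. So are $Q\otimes Q$, which is the indicator of $(0,2)$, and $1-Q\otimes Q$.

Let $\Omega[Y_1,Y_2]$ be the value of ${\rm Tr}[e^{-(\beta-\tau){\cal H}}Y_1e^{-\tau{\cal H}}Y_2]$ for ${\cal H}_+$ minus its value for ${\cal H}_-$. By (\ref{eo}) it is nonnegative for admissible $Y_1,Y_2$. Therefore
\begin{equation}
\Omega[1,1]\ge\Omega[Q\otimes Q,1]\ge\Omega[Q\otimes Q,G\otimes G].
\end{equation}
The left side is $Z(\pi/2)^2(1-e^{-\beta\Delta})$. On the right the traces factorize over the two copies. The one for ${\cal H}_-$ vanishes by the choice of $\nu$. The other equals $Z(\pi/2)^2\,|C_{\pi/2}(\tau)-\nu\langle Q\rangle_{\pi/2}|^2$. Since $\langle Q\rangle_{\pi/2}$ is real,
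\begin{equation}\label{im}
\beta\Delta\ge1-e^{-\beta\Delta}\ge\big[{\rm Im}\,C_{\pi/2}(\tau)\big]^2 .
\end{equation}

From now on $\theta=\pi/2$. Since $PQ=0$, we have $C(0)=C(\beta)=0$. Next,
\begin{equation}
C'(0)=-\langle QhP\rangle=K_Me^{i\theta}\langle b_1^\dagger b_M\rangle,\qquad
{\rm Im}\,C'(0)=\tfrac12\langle\partial h/\partial\theta\rangle=\tfrac12J .
\end{equation}
The second derivative $C''$ is obtained from $C$ by replacing $Q$ with $[h,Q]$ and $P$ with $[P,h]$. Only three hopping terms contribute to each commutator, and each contribution has norm at most $K$. H\"older's inequality for traces then gives $|C''|\le9K^2$. Hence
\begin{equation}
{\rm Im}\,C(\tau)\ge\tfrac12J\tau-\tfrac92K^2\tau^2\qquad(0\le\tau\le\beta).
\end{equation}
At $\tau=\beta$ this shows that $J\le9K^2\beta$. We may therefore take $\tau=J/(18K^2)\le\beta/2$, which gives ${\rm Im}\,C(\tau)\ge J^2/(72K^2)$. Substitution into (\ref{im}) proves (\ref{quant}).

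\end{document}
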